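\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title{On the Hamiltonicity of generating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating graph $\Gamma(G)$ of a finite group $G$ has the nontrivial elements of $G$ as its vertices and the generating pairs as its edges. In 2010, Breuer, Guralnick, Lucchini, Mar\'oti and Nagy conjectured that if $|G| \geqs 4$, then $\Gamma(G)$ has a Hamiltonian cycle if and only if every proper quotient of $G$ is cyclic. We settle the conjecture for simple groups: the generating graph of every non-abelian finite simple group is Hamiltonian. We also prove that the general conjecture holds for all sufficiently large finite groups. For the insoluble groups covered by these results, $\Gamma(G)$ has a cycle of every length from $3$ to $|G|-1$.
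\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G$ be a finite group. The \emph{generating graph} $\Gamma(G)$ has vertex set $G \setminus \{1\}$, and distinct vertices $x$ and $y$ are adjacent when $G = \la x,y \ra$. Many of the main results on $2$-generation can be read as statements about this graph. For instance, if $G$ is simple, then the edge density of $\Gamma(G)$ tends to $1$ as $|G| \to \infty$ (see \cite{LSh}), and $\Gamma(G)$ is connected with diameter $2$ (see \cite{BGK}). Throughout, simple groups are understood to be non-abelian.

Following Burness and Fusari \cite{BF}, we call $s \in G$ a \emph{witness} if every nontrivial element generates $G$ together with some conjugate of $s$. Guralnick and Kantor \cite{GK} proved that every finite simple group has a witness, so its generating graph has no isolated vertices. In general, if a nontrivial element of a normal subgroup $M$ lies in a generating pair, then $G/M$ is cyclic. For insoluble groups this is almost the only obstruction to the existence of a witness, by the following part of \cite[Theorem 3]{BGH}.

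\begin{theorem}[Burness, Guralnick \& Harper]\label{t:bgh}
Let $G \ne S_6$ be a finite insoluble group all of whose proper quotients are cyclic. Then $G$ has a witness.
\end{theorem}

The same condition on quotients is expected to have a much stronger consequence. Recall that a graph is \emph{Hamiltonian} if it has a cycle passing through every vertex exactly once. The following is \cite[Conjecture 1.6]{BGLMN}.

\begin{conj}[Breuer, Guralnick, Lucchini, Mar\'oti \& Nagy]\label{c:ham}
Let $G$ be a finite group with $|G| \geqs 4$. Then $\Gamma(G)$ is Hamiltonian if and only if every proper quotient of $G$ is cyclic.
\end{conj}

In \cite{BGLMN}, the conjecture is proved for soluble groups, for sufficiently large simple groups and symmetric groups, and for the wreath products $T \wr C_k$ with $T$ a sufficiently large simple group and $k$ a prime power. It is also verified there by computer for a range of groups, which includes the simple groups of order at most $10^7$ and the sporadic groups. The groups ${\rm L}_2(q)$ are treated in \cite[Section 6]{Br2}, and Erdem \cite{Erdem} has given an explicit bound on $n$ beyond which the conjecture holds for $A_n$ and $S_n$. The case of simple groups is singled out as an open problem in \cite[Section 3]{Bsur}. Our first result resolves it.

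\begin{main}\label{t:A}
The generating graph of every finite simple group is Hamiltonian.
\end{main}

\begin{remk}
We comment briefly on the proof.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] Our starting point is the work of Burness and Fusari \cite{BF} on derangements. They obtain results with no condition on $|G|$ from two tools: witnesses with very few maximal overgroups, and the Frobenius formula for products of conjugacy classes. Here the two are linked by the identity $\la x,s \ra = \la x,xs \ra$. If $s$ is a suitable witness and $X$ is a normal subset, then a fixed proportion of the products $xs^g$ with $x \in X$ are neighbours of $X$, and the Frobenius formula shows that these products cannot be concentrated on a small set.

\item[(b)] The asymptotic argument in \cite{BGLMN} compares a lower bound on the vertex degrees with the probability that a random pair fails to generate $G$, and both estimates involve unspecified constants. The expansion in (a) takes the place of the bound on the degrees. We then only need the failure probability to be at most $1/10$, which is supplied by \cite{MQR}.

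\item[(c)] The proof depends on the Classification through the results we quote. It uses the computations reported in \cite{BGK,BGLMN}, but no new ones.
\end{itemize}
\end{remk}

Next we turn to arbitrary finite groups.

\begin{main}\label{t:B}
There is an absolute constant $c$ such that Conjecture \ref{c:ham} holds for every finite group of order greater than $c$.
\end{main}

\begin{remk}
Two comments on Theorem \ref{t:B}.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] The insoluble groups in question have socle $T^k$ with $T$ simple. The theorem covers, for example, all large non-simple almost simple groups of Lie type, and the groups with $T$ fixed and $k$ large. The proof uses Theorem \ref{t:bgh}, together with theorems of Fulman, Garzoni and Guralnick \cite{FGG} and Babai and Hayes \cite{BH}.

\item[(b)] We do not obtain a value for $c$, so we do not prove Conjecture \ref{c:ham} in full. It remains open for finitely many groups, all of them insoluble and non-simple.
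\end{itemize}
\end{remk}

Finally, we record a consequence for cycles of other lengths.

\begin{maincor}\label{c:C}
Let $G$ be a finite simple group, or a sufficiently large finite insoluble group all of whose proper quotients are cyclic. Then $\Gamma(G)$ has a cycle of length $j$ for all $3 \leqs j \leqs |G|-1$.
\end{maincor}

\noindent \textbf{Notation.} We write ${\rm L}_n^{+}(q) = {\rm L}_n(q)$ and ${\rm L}_n^{-}(q) = {\rm U}_n(q)$ for the simple linear and unitary groups, and $(a,b)$ for the highest common factor of $a$ and $b$. The set of complex irreducible characters of $G$ is ${\rm Irr}(G)$, and $D(G)$ is the least degree of a non-principal one. We write $\e(G)$ for the proportion of pairs in $G \times G$ that do not generate $G$. If $G$ acts on $\Omega$, then ${\rm fpr}(x,\Omega)$ is the proportion of points fixed by $x$. Random elements are always uniformly distributed.

\medskip

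\noindent \textbf{Organisation.} In Section \ref{s:exp} we give a criterion for $\Gamma(G)$ to be Hamiltonian in terms of a single witness. We check it for the simple groups in Section \ref{s:simple}, which proves Theorem \ref{t:A}. Theorem \ref{t:B} and Corollary \ref{c:C} are proved in Section \ref{s:gen}.

\section{Expansion}\label{s:exp}

In this section $G$ is a finite simple group. For $s \in G$, define
\[
\beta(s) = \min_{1 \ne x \in G} \frac{|\{ y \in s^G \,:\, G = \la x,y \ra\}|}{|s^G|}, \qquad
\lambda(s) = \max_{1_G \ne \chi \in {\rm Irr}(G)} \frac{|\chi(s)|}{\chi(1)}.
\]
Thus $s$ is a witness if and only if $\beta(s)>0$. We say that $s$ is a \emph{mixing witness} if one of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(M1)] $\beta(s) \geqs 2/3$ and $\lambda(s)^2 \leqs 1/13$;
\item[(M2)] $\beta(s) \geqs 13/42$ and $\lambda(s)^2 \leqs 1/200$.
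\end{itemize}
In either case,
\begin{equation}\label{e:mix}
\beta(s) > 0.184 + \sqrt{3}\,\lambda(s).
\end{equation}
The goal of this section is the following criterion.

\begin{prop}\label{p:crit}
Suppose $\e(G) \leqs 1/10$. If $G$ has a mixing witness, or if at least $|G|/5$ elements of $G$ are witnesses, then $\Gamma(G)$ is Hamiltonian.
\end{prop}

The passage from a spectral bound to a Hamiltonian cycle by way of P\'osa's rotations is familiar from the theory of pseudo-random graphs (see \cite{KS}). It is simpler here because most vertices of $\Gamma(G)$ have large degree. For a set $X$ of vertices in a graph, let $B(X)$ be the set of vertices that lie in $X$ or have a neighbour in $X$.

\begin{lem}\label{l:posa}
Let $\Gamma$ be a graph on $v \geqs 3$ vertices and let $L$ be the set of vertices of degree less than $v/2$. If $|B(X)| \geqs 3|X|$ for all $X \subseteq L$, then $\Gamma$ is Hamiltonian.
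\end{lem}

\begin{proof}
By hypothesis, no component of $\Gamma$ is contained in $L$. Any two vertices outside $L$ are adjacent or have a common neighbour, so $\Gamma$ is connected.

Let $P = (x_1, \ldots, x_t)$ be a longest path. If $x_t$ is adjacent to $x_i$, then the path $(x_1, \ldots, x_i,x_t, x_{t-1}, \ldots, x_{i+1})$ is called a rotation of $P$. Let $X$ be the set of final vertices of the paths obtained from $P$ by sequences of rotations. P\'osa's lemma \cite{Posa} states that $|B(X) \setminus X| < 2|X|$. Hence $X \not\subseteq L$, and some longest path ends outside $L$. We reverse this path and repeat the argument. So we may assume that $x_1, x_t \notin L$.

All the neighbours of $x_1$ and $x_t$ lie on $P$. Their degrees sum to at least $v>t-1$, so there is an $i<t$ such that $x_1$ is adjacent to $x_{i+1}$ and $x_t$ is adjacent to $x_i$. This gives a cycle with the same vertices as $P$. If it were not Hamiltonian, then connectivity would yield a path longer than $P$.
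\end{proof}

The next lemma reduces the expansion condition to normal subsets. The submodularity argument is the one underlying the isoperimetric method in additive combinatorics (see \cite{Ham}).

\begin{lem}\label{l:normal}
Let $L \subseteq G \setminus \{1\}$ be a normal subset. If some $X \subseteq L$ satisfies $|B(X)|<3|X|$ in $\Gamma(G)$, then some normal subset $X \subseteq L$ does.
\end{lem}

\begin{proof}
For $X \subseteq L$, set $F(X) = |B(X)|-3|X|$. Since $B(X \cup Y) = B(X) \cup B(Y)$ and $B(X \cap Y) \subseteq B(X) \cap B(Y)$, we have
\[
F(X \cup Y) + F(X \cap Y) \leqs F(X)+F(Y).
\]
So if $X$ and $Y$ both minimise $F$, then so does $X \cup Y$. Thus there is a unique largest minimiser. It is a normal subset because $F$ is invariant under conjugation.
\end{proof}

We also need a standard mixing inequality, in the spirit of \cite{Gowers}.

\begin{lem}\label{l:frob}
Let $X$ and $Z$ be non-empty normal subsets of $G$ and let $s \in G$. If $x \in X$ and $y \in s^G$ are independent random elements, then
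\[
\mathbb{P}(xy \in Z) \leqs \frac{|Z|}{|G|} + \lambda(s)\left(\frac{|Z|}{|X|}\right)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $\chi(X)$ for the mean value of $\chi$ on $X$. Averaging the Frobenius formula over $X$ and summing over $Z$ gives
\[
\mathbb{P}(xy \in Z) = \frac{|Z|}{|G|}\sum_{\chi \in {\rm Irr}(G)} \frac{\chi(s)}{\chi(1)}\,\chi(X)\overline{\chi(Z)}.
\]
By column orthogonality, $\sum_{\chi}|\chi(X)|^2 = |G|/|X|$, and similarly for $Z$. Now separate the principal character and apply the Cauchy--Schwarz inequality to the other terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
Suppose $\Gamma(G)$ is not Hamiltonian. By Lemmas \ref{l:posa} and \ref{l:normal}, there is a non-empty normal set $X$ of vertices of degree less than $|G|/2$ such that $Z = B(X)$ satisfies $|Z|<3|X|$. Set $\delta = |X|/|G|$ and $\zeta = |Z|/|G|$.

More than half of the pairs in $X \times G$ fail to generate $G$, so $\delta<1/5$ and $\zeta<3/5$. Furthermore, $X \times (G \setminus Z)$ and $(G \setminus Z) \times X$ are disjoint sets of non-generating pairs, so $2\delta(1-\zeta) \leqs 1/10$. Therefore $\zeta(1-\zeta)<3/20$. Since $\zeta<3/5$, this forces $\zeta < 0.184$.

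As $X$ is normal, every witness has a neighbour in $X$. So $G$ has fewer than $|G|/5$ witnesses, and by hypothesis it has a mixing witness $s$. If $x \in X$ and $G = \la x,y \ra$, then $xy$ is adjacent to $x$ and so lies in $Z$. Lemma \ref{l:frob} now gives
\[
\beta(s) \leqs \zeta + \sqrt{3}\,\lambda(s),
\]
which contradicts \eqref{e:mix}.
\end{proof}

\section{Simple groups}\label{s:simple}

In this section we prove Theorem \ref{t:A}. Let $\mathcal{S}$ be the collection of finite simple groups other than the groups of order at most $10^7$, the sporadic groups, and the alternating groups $A_n$ with $n \leqs 13$. We will use the following known results.

\begin{thm}\label{t:known}
Let $G$ be a finite simple group.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $G \notin \mathcal{S}$, then $\Gamma(G)$ is Hamiltonian.
\item[{\rm (ii)}] We have $\e(G) \leqs 37/90$, and $\e(G) \leqs 1/10$ if $G \in \mathcal{S}$.
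\item[{\rm (iii)}] If $G \in \mathcal{S}$, then $\beta(s) \geqs 2/3$ for some $s \in G$, unless $G$ is ${\rm Sp}_{2m}(2)$, $\Omega_7(3)$, $\Omega_8^{+}(2)$ or ${\rm P}\Omega_8^{+}(3)$.
\item[{\rm (iv)}] There is always an element $s \in G$ with $\beta(s) \geqs 13/42$. For ${\rm Sp}_8(2)$, $\Omega_7(3)$, $\Omega_8^{+}(2)$ and ${\rm P}\Omega_8^{+}(3)$, one can take $s$ of order $17$, $14$, $15$ and $20$, respectively.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is the computational result of \cite{BGLMN}, which is documented in \cite{Br2}. Part (ii) follows from \cite[Theorem 1.1]{MQR}, where the groups with $\e(G) \geqs 1/10$ are listed (the only simple one of order greater than $10^7$ is $A_{11}$). Parts (iii) and (iv) are \cite[Theorem 1.1]{BGK}; see \cite[Table 1]{Br1} for the element orders.
\end{proof}

By Proposition \ref{p:crit}, the main task is to prove the following.

\begin{prop}\label{p:mixing}
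Every group in $\mathcal{S}$ other than $\Omega_8^{+}(2)$ has a mixing witness.
\end{prop}

We use two elementary bounds. If $G$ is a quotient of a finite group $\widehat{G}$ and $\hat{s}$ is a preimage of $s$, then column orthogonality gives
\begin{equation}\label{e:cent}
|\chi(s)|^2 \leqs |C_{\widehat{G}}(\hat{s})| \quad \mbox{for all $\chi \in {\rm Irr}(G)$.}
\end{equation}
And if $\mathcal{M}(s)$ is the set of maximal subgroups of $G$ containing $s$, then
\begin{equation}\label{e:fpr}
\beta(s) \geqs 1 - \max_{x} \sum_{H \in \mathcal{M}(s)} {\rm fpr}(x,G/H),
\end{equation}
where $x$ runs over the elements of prime order (see \cite{GK}, or the proof of \cite[Lemma 5.2]{BF}).

For the alternating, linear, unitary and symplectic groups we will not, in general, need to know which element is provided by Theorem \ref{t:known}. A witness has to generate with a $3$-cycle or a transvection, and this already makes its centraliser small.

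\subsection{Alternating groups}

\begin{lem}\label{l:alt}
If $n \geqs 14$, then $G = A_n$ has a mixing witness.
\end{lem}

\begin{proof}
Choose $s$ with $\beta(s) \geqs 2/3$. Since $s$ and some $3$-cycle generate a transitive group, $s$ has at most three cycles, counting fixed points. In particular, the deleted permutation character, which has degree $n-1$, has absolute value at most $1$ at $s$. Let $\chi$ be any other non-principal irreducible character of $G$.

By \cite{Ras}, an irreducible character of $S_n$ lying over $\chi$ has degree at least $n(n-3)/2$. Moreover, if $n \geqs 15$ and this character splits on restriction to $G$, then its degree is at least $n(n-1)(n-5)/6$. Hence $\chi(1) \geqs n(n-3)/4$ in all cases, and $\chi(1) \geqs n(n-3)/2$ if $n \geqs 15$.

Note that $C_G(s)$ has index $2$ in $C_{S_n}(s)$ if $s$ has two cycles of the same length. If $n$ is even, then $s$ has exactly two cycles and $|C_G(s)| \leqs n^2/4$. If $n$ is odd, then $|C_G(s)| \leqs 3(n/3)^3$. By \eqref{e:cent}, the ratio $|\chi(s)|^2/\chi(1)^2$ is at most $4/(n-3)^2$ and $4n/(9(n-3)^2)$ in the respective cases. Thus (M1) holds.
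\end{proof}

\subsection{Exceptional groups}

\begin{lem}\label{l:ex}
Every exceptional group of Lie type in $\mathcal{S}$, including ${}^2F_4(2)'$, has a mixing witness.
\end{lem}

\begin{proof}
Take $s$ as in Table \ref{tab:ex}, where $\Phi_i$ denotes the $i$-th cyclotomic polynomial evaluated at $q$. These are among the witnesses in the proofs of \cite[Lemma 5.12, Proposition 5.14]{BF}, where their maximal overgroups are listed. In every case $|\mathcal{M}(s)| \leqs 2$. By \cite[Theorem 1]{LLS} (and \cite{Atlas} for ${}^2F_4(2)'$), we have ${\rm fpr}(x,G/H) \leqs 7/52$ for all $x \ne 1$ and all maximal subgroups $H$. So \eqref{e:fpr} gives $\beta(s) \geqs 19/26>2/3$.

The element $s$ generates a self-centralising maximal torus, unless $G = {}^2F_4(2)'$, where $\la s \ra$ is again self-centralising. From \cite{LaS}, and from \cite{Atlas} for the smallest groups, we see that $D(G) \geqs \max\{26,|s|\}$. Hence $\lambda(s)^2 \leqs 1/26$ by \eqref{e:cent}, and (M1) holds.
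\end{proof}

\begin{table}[ht]
{\small
\[
\begin{array}{ll@{\qquad}ll} \hline
G & |s| & G & |s| \\ \hline
{}^2B_2(q),\ q \geqs 32 & q+\sqrt{2q}+1 & F_4(2) & 17 \\
{}^2G_2(q),\ q \geqs 27 & q+\sqrt{3q}+1 & F_4(q),\ q \geqs 3 & \Phi_{12} \\
G_2(q),\ q \geqs 4 & \Phi_3 & E_6(q) & \Phi_9/(3,q-1) \\
{}^3D_4(q) & \Phi_{12} & {}^2E_6(q) & \Phi_{18}/(3,q+1) \\
{}^2F_4(2)' & 16 & E_7(2) & 129 \\
{}^2F_4(q),\ q \geqs 8 & q^2+\sqrt{2q^3}+q+\sqrt{2q}+1 & E_7(q),\ q \geqs 3 & \Phi_2\Phi_{18}/(2,q-1) \\
& & E_8(q) & \Phi_{30} \\ \hline
\end{array}
\]}
\caption{The element $s$ in the proof of Lemma \ref{l:ex}}\label{tab:ex}
\end{table}

\subsection{Classical groups}

Let $G \in \mathcal{S}$ be a classical group over $\mathbb{F}_q$, and let $\widehat{G}$ be the corresponding quasisimple matrix group, with natural module $V$. Given $s \in G$, fix a preimage $\hat{s} \in \widehat{G}$ and set $c(s) = |C_{\widehat{G}}(\hat{s})|$. Recall that a matrix is \emph{cyclic} if its minimal and characteristic polynomials agree. Equivalently, all of its eigenspaces over $\overline{\mathbb{F}}_q$ are $1$-dimensional.

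\begin{lem}\label{l:cyclic}
Suppose $G$ is linear, unitary or symplectic, and let $s$ be a witness. Then $\hat{s}$ is cyclic and
\[
c(s) \leqs \left\{ \begin{array}{ll}
(n,q-1)(q^n-1)/(q-1) & \mbox{if $G = {\rm L}_n(q)$} \\
(n,q+1)(q+1)^{n-1} & \mbox{if $G = {\rm U}_n(q)$} \\
2(2,q-1)(q+1)^m & \mbox{if $G = {\rm PSp}_{2m}(q)$.}
\end{array}\right.
\]
If $G = {\rm Sp}_{10}(2)$, then $c(s) \leqs 120$.
\end{lem}

\begin{proof}
There is a transvection $t \in \widehat{G}$ such that $\la \hat{s},t \ra$ is absolutely irreducible. An eigenspace of $\hat{s}$ of dimension at least $2$ would meet the fixed hyperplane of $t$ nontrivially, giving a common eigenvector. So $\hat{s}$ is cyclic.

The centraliser of $\hat{s}$ in ${\rm GL}_n(\overline{\mathbb{F}}_q)$ is therefore the unit group of $\overline{\mathbb{F}}_q[\hat{s}]$, which is connected and abelian of dimension $n$. So its centraliser in ${\rm GL}_n^{\pm}(q)$ has order at most $q^n-1$ in the linear case, and at most $(q+1)^n$ in the unitary case. This centraliser contains the scalars, so its image under the determinant has order at least $(q \mp 1)/(n,q \mp 1)$. The first two bounds follow.

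In the symplectic case, $c(s)$ is a product of terms indexed by the factors of the characteristic polynomial $h(X)$ of $\hat{s}$ (see \cite{Wall}). A factor $(X \pm 1)^{2a}$ corresponds to a single Jordan block and contributes at most $2q^a$. A factor $f^a$, with $f$ irreducible and self-reciprocal of degree $2j$, contributes $(q^j+1)q^{j(a-1)}$. A factor $(ff^*)^a$, with $f \ne f^*$ a reciprocal pair of irreducible polynomials of degree $j$, contributes $(q^j-1)q^{j(a-1)}$. Therefore
\[
c(s) \leqs 2(2,q-1)\,q^m\prod_f \left(1+q^{-(\deg f)/2}\right),
\]
where $f$ runs over the distinct irreducible self-reciprocal divisors of $h$ of even degree. There are at most $m$ of these, which gives the third bound. Over $\mathbb{F}_2$ there is just one such polynomial of each of the degrees $2$, $4$ and $6$. So for ${\rm Sp}_{10}(2)$ the product has at most two terms and $c(s) \leqs 2^6 \cdot \frac{3}{2} \cdot \frac{5}{4} = 120$.
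\end{proof}

In the next three lemmas, all the bounds on character degrees are due to Tiep and Zalesskii \cite{TZ}. For the values of the Weil characters, see \cite{Ger}.

\begin{lem}\label{l:lin}
If $G = {\rm L}_n(q) \in \mathcal{S}$, then $G$ has a mixing witness.
\end{lem}

\begin{proof}
Choose $s$ with $\beta(s) \geqs 2/3$. If $n=2$, then $q \geqs 256$ and $D(G) \geqs (q-1)/2$, so \eqref{e:cent} and Lemma \ref{l:cyclic} give $\lambda(s)^2 \leqs 8(q+1)/(q-1)^2<1/13$.

Now let $n \geqs 3$, and set $e = (n,q-1)$ and $b = (q^n-1)/(q-1)$. As $|G|>10^7$, we have $b \geqs 63$ and $D(G) = b-1$. Also $b \geqs 15e$: this is clear if $e \leqs 4$, and otherwise $b>q^4>e^4$. So $\lambda(s)^2 \leqs eb/(b-1)^2 < e/(b-2) \leqs 1/13$. In both cases (M1) holds.
\end{proof}

\begin{lem}\label{l:uni}
If $G = {\rm U}_n(q) \in \mathcal{S}$ with $n \geqs 3$, then $G$ has a mixing witness.
\end{lem}

\begin{proof}
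Choose $s$ with $\beta(s) \geqs 2/3$. We verify (M1). If $n=3$, then $q \geqs 9$ and $D(G) \geqs q^2-q$, so $\lambda(s)^2 \leqs 300/72^2$. If $n=4$, then $q \geqs 4$ and $D(G) \geqs (q-1)(q^2+1)$, so
\[
\lambda(s)^2 \leqs \frac{(4,q+1)(q+1)^3}{(q-1)^2(q^2+1)^2} \leqs \frac{125}{51^2}.
\]
Both bounds are less than $1/13$.

Now let $n \geqs 5$, and let $\chi \in {\rm Irr}(G)$ be non-principal. Either $\chi$ is a Weil character of $\widehat{G}$, or
\[
\chi(1) \geqs \frac{(q^n-1)(q^{n-1}-q^2)}{(q+1)(q^2-1)}.
\]
In the latter case, Lemma \ref{l:cyclic} gives $c(s)/\chi(1)^2<1/20$. (The bound is weakest for ${\rm U}_5(2)$, where $c(s) \leqs 81$ and $\chi(1)>41$.) A Weil character has degree at least $(q^n-q)/(q+1)$ and has the form
\[
\chi(g) = \frac{(-1)^n}{q+1}\sum_{\alpha} \psi(\alpha)(-q)^{\dim \ker(g-\alpha)},
\]
where $\alpha$ runs over the subgroup of order $q+1$ in $\mathbb{F}_{q^2}^{\times}$ and $\psi$ is a linear character of this subgroup. Since $\hat{s}$ is cyclic, $|\chi(s)| \leqs q$. Thus $|\chi(s)|/\chi(1) \leqs (q+1)/(q^{n-1}-1) \leqs 1/5$.
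\end{proof}

\begin{lem}\label{l:symp}
If $G = {\rm PSp}_{2m}(q) \in \mathcal{S}$ with $m \geqs 2$, then $G$ has a mixing witness.
\end{lem}

\begin{proof}
Set $b = (q^m-1)(q^m-q)/(2(q+1))$. If $\chi \in {\rm Irr}(G)$ is non-principal, then either $\chi(1) \geqs b$, or $q$ is odd and $\chi$ is a Weil character of degree $(q^m \pm 1)/2$.

First assume $q \geqs 3$, and note that $q \geqs 7$ if $m=2$. Choose $s$ with $\beta(s) \geqs 2/3$. By Lemma \ref{l:cyclic},
\[
\frac{c(s)}{b^2} \leqs \frac{4(q+1)^m}{b^2} \leqs \frac{256}{78^2}<\frac{1}{13},
\]
the extreme case being $(m,q) = (3,3)$. If $\chi$ is a Weil character, then $\chi(g) = (\omega(g) \pm \omega(-g))/2$ for a character $\omega$ of $\widehat{G}$ with $|\omega(g)|^2 = |C_V(g)|$. As $\hat{s}$ is cyclic, we get $|\chi(s)|^2/\chi(1)^2 \leqs 4q/(q^m-1)^2<1/13$. So (M1) holds.

Now assume $q=2$, so $m \geqs 4$, and choose $s$ as in Theorem \ref{t:known}(iv). If $m \geqs 6$, then $\lambda(s)^2 \leqs 2\cdot 3^m/b^2 \leqs 1458/651^2$. If $m=5$, then $\lambda(s)^2 \leqs 120/155^2$. If $m=4$, then $|s| = c(s) = 17$, and by \cite{Atlas} the only non-principal irreducible characters of degree less than $85$ have degrees $35$ and $51$. They take the values $1$ and $0$ at $s$, so $\lambda(s)^2 \leqs 17/85^2$. In each case (M2) holds.
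\end{proof}

For the orthogonal groups we work with explicit witnesses. The lower bounds on $D(G)$ in the next proof are from \cite{LaS}.

\begin{lem}\label{l:orth}
If $G \in \mathcal{S}$ is an orthogonal group of dimension $n \geqs 7$ and $G \ne \Omega_8^{+}(2)$, then $G$ has a mixing witness.
\end{lem}

\begin{proof}
For $\Omega_7(3)$ and ${\rm P}\Omega_8^{+}(3)$, choose $s$ as in Theorem \ref{t:known}(iv). By \cite{Atlas}, the pair $(|C_G(s)|,D(G))$ is $(14,78)$ and $(20,300)$, respectively, so (M2) holds. We now exclude these two groups.

\medskip
\noindent \emph{Case 1. $G = \Omega_{2m+1}(q)$ with $q$ odd.}

Let $s$ be an element of order $(q^m+1)/2$ acting irreducibly on a non-degenerate hyperplane of minus type. The stabiliser of this hyperplane is the only maximal overgroup of $s$ (see \cite[Proposition 5.20]{BGK} and the proof of \cite[Proposition 5.21]{BF}). By \cite[Theorem 1]{LSax}, nontrivial elements have fixed point ratio at most $4/(3q)$ in every primitive action of $G$, so $\beta(s) \geqs 5/9$. Since $c(s) \leqs q^m+1$ and $D(G) \geqs q^{m-1}(q^{m-1}-1)$, we see that (M2) holds.

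\medskip
\noindent \emph{Case 2. $G = {\rm P}\Omega_{2m}^{-}(q)$.}

Let $s$ be a Singer cycle. The proof of \cite[Proposition 5.15]{BF} shows that $|\mathcal{M}(s)|<\log_2 n$, with $|\mathcal{M}(s)|=1$ if $n=8$. Using \cite{Bur}, it also shows that
\[
{\rm fpr}(x,G/H) < \left(q^{2n-6}\right)^{-\frac{1}{2}+\frac{1}{n}+\frac{1}{n-2}}
\]
for all $H \in \mathcal{M}(s)$ and all $x$ of prime order. Hence $\beta(s) > 3/4$ by \eqref{e:fpr}. Also $c(s) \leqs q^m+1$ and $D(G) \geqs (q^{m-1}+1)(q^{m-2}-1)$. So $\lambda(s)^2 \leqs 17/27^2$ and (M1) holds.

\medskip
\noindent \emph{Case 3. $G = {\rm P}\Omega_{2m}^{+}(q)$.}

Let $s$ be the element used in \cite[Sections 4 and 5]{BGK} to prove Theorem \ref{t:known}(iii) for $G$ (see also \cite{Br1} and the proofs of \cite[Propositions 5.23 and 5.24]{BF}). Then $\hat{s}$ preserves a decomposition $V = U \perp W$, where $U$ and $W$ are non-degenerate spaces of minus type that are irreducible and non-isomorphic as $\la \hat{s} \ra$-modules. If $\dim U = 2a$, then $c(s) \leqs (q^a+1)(q^{m-a}+1) \leqs 2q^m$. Since $D(G) \geqs q^{m-2}(q^{m-1}-1)$, we get $\lambda(s)^2 \leqs 64/120^2$, the extreme case being $\Omega_{10}^{+}(2)$. So (M2) holds.
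\end{proof}

Lemmas \ref{l:alt}, \ref{l:ex} and \ref{l:lin}--\ref{l:orth} together prove Proposition \ref{p:mixing}.

\begin{proof}[Proof of Theorem \ref{t:A}]
By Theorem \ref{t:known}, we may assume that $G \in \mathcal{S}$, so $\e(G) \leqs 1/10$. If $G \ne \Omega_8^{+}(2)$, then we apply Propositions \ref{p:crit} and \ref{p:mixing}. The group $\Omega_8^{+}(2)$ has three classes of elements of order $15$. Each has size $|G|/15$ and they are permuted transitively by triality (see \cite{Atlas}). By Theorem \ref{t:known}(iv), all of these $|G|/5$ elements are witnesses, so Proposition \ref{p:crit} applies again.
\end{proof}

\section{Groups with cyclic proper quotients}\label{s:gen}

In this section we prove Theorem \ref{t:B}. Let $G \ne S_6$ be a finite insoluble group all of whose proper quotients are cyclic. If $G$ had two minimal normal subgroups, then it would embed in a product of two cyclic groups. So $G$ has a unique minimal normal subgroup $N$. It is non-abelian, and $C_G(N)=1$.

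Using Theorem \ref{t:bgh}, we fix a witness $\theta \in G$. Then $G/N$ is generated by $N\theta$, and $\theta^G \subseteq N\theta$. For $x \in G$, define
\[
Y_x = \{ y \in N\theta \,:\, G = \la x,y \ra\}, \qquad d(x) = |Y_x|, \qquad Q(x) = 1-\frac{d(x)}{|N|}.
\]
If $x \ne 1$, then $Y_x$ is non-empty. Since $Z(G)=1$, the group $C_N(x)$ acts freely on $Y_x$ by conjugation. Therefore
\begin{equation}\label{e:free}
d(x) \geqs \frac{|N|}{|x^N|} \quad \mbox{for all $x \ne 1$.}
\end{equation}

We say that $x$ is \emph{poor} if $Q(x)>1/10$. In particular, the identity is poor. Let $\ell(G)$ be the largest number of poor elements in a coset of $N$. We will deduce Theorem \ref{t:B} from the following two results.

\begin{prop}\label{p:layers}
If $d(x) \geqs 10\ell(G)$ for all $x \ne 1$, then $\Gamma(G)$ is Hamiltonian.
\end{prop}

\begin{prop}\label{p:poor}
If $|N|$ is sufficiently large, then $d(x) \geqs 100\ell(G)$ for all $x \ne 1$.
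\end{prop}

\subsection{Cycles through the cosets}

The idea of passing through the cosets of $N$ in cyclic order, using matchings between them, comes from the treatment of wreath products in \cite{BGLMN}.

\begin{proof}[Proof of Proposition \ref{p:layers}]
Write $\ell = \ell(G)$ and note that $\ell \leqs |N|/10$. Define a directed graph on $G$ with an arc $(x,xy)$ for each $x \in G$ and $y \in Y_x$. Each arc is an edge of $\Gamma(G)$ and leads from a coset $N\theta^i$ to $N\theta^{i+1}$. The out-neighbours of $x$ form the set $xY_x$ and its in-neighbours form the set $xY_x^{-1}$, so there are $d(x)$ of each.

First we attach to each poor element $x$ two elements $x^{-} \in Nx\theta^{-1}$ and $x^{+} \in Nx\theta$, so that the chosen elements are all distinct and none is poor. For $x=1$, choose non-poor elements $1^{+} \in N\theta$ and $1^{-} \in (Y_{1^+})^{-1}$. These are adjacent in $\Gamma(G)$. We add the two extra arcs $(1^{-},1)$ and $(1,1^{+})$. For each other poor element $x$ in turn, choose an in-neighbour $x^{-}$ and an out-neighbour $x^{+}$. This is possible because $d(x)>3\ell$, while a coset contains at most $\ell$ poor elements and at most $2\ell$ chosen ones. Call the arcs $(x^{-},x)$ and $(x,x^{+})$ \emph{special}. They form vertex-disjoint paths of length $2$.

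The special arcs from $N\theta^i$ to $N\theta^{i+1}$ form a matching of size at most $2\ell$. Remove their tails from $N\theta^i$ and their heads from $N\theta^{i+1}$. No poor element remains on either side, so we are left with a bipartite graph with parts of equal size and minimum degree at least $\frac{9}{10}|N|-2\ell > \frac{1}{2}|N|$. By Hall's theorem, it has a perfect matching. Doing this for each coset, we obtain a permutation $\rho$ of $G$ such that every pair $(x,\rho(x))$ is an arc and every special arc has this form. Choose such a $\rho$ with as few cycles as possible.

Suppose $\rho$ has more than one cycle and let $C$ be a shortest one. Each cycle meets all the cosets of $N$ equally often, so $C$ contains at most half of each coset. Let $(u,\rho(u))$ be a non-special arc of $C$, so neither $u$ nor $\rho(u)$ is poor. We look for $v \in Nu$ such that
\begin{itemize}
\item[(a)] $v \notin C$;
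\item[(b)] $(v,\rho(v))$ is not special;
\item[(c)] $(u,\rho(v))$ and $(v,\rho(u))$ are arcs.
\end{itemize}
These conditions exclude at most $|N|/2$, $|N|/5$ and $|N|/5$ elements, respectively, so such a $v$ exists. Exchanging the values of $\rho$ at $u$ and $v$ merges two cycles and keeps all the special arcs, which is a contradiction.

So $\rho$ is a single cycle. Replacing the path $(1^{-},1,1^{+})$ by the edge $\{1^{-},1^{+}\}$ gives a Hamiltonian cycle in $\Gamma(G)$.
\end{proof}

\subsection{Reduction to almost simple groups}

Write $N = T_0 \times \cdots \times T_{k-1}$, where $T = T_0$ is simple and $T_i = T^{\theta^i}$, with indices read modulo $k$. The kernel of the action of $G$ on the factors is $K = N\la \theta^k \ra$. Let $\pi : K \to {\rm Aut}(T)$ be given by conjugation, and set $\varphi = \pi(\theta^k)$ and $A = \pi(K) = \la T,\varphi \ra$. Let $\mu \geqs 5$ be the least index of a proper subgroup of $T$. By \cite[Lemma 7.7]{GMP},
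\begin{equation}\label{e:out}
|{\rm Out}(T)| \leqs 3\log_2 \mu.
\end{equation}

Suppose $x \in K\theta^a$ with $0 \leqs a<k$. For $0 \leqs i<k$, let $i' \in \{0, \ldots, k-1\}$ be the residue of $i+a$ and define
\[
x_i = \pi(\theta^ix\theta^{-i'}) \in A.
\]
If $x \in K$, then $x_i$ is the automorphism induced by $x$ on $T_i$, transported to $T$. In this case the $x_i$ determine $x$, and we write $\sigma(x)$ for the number of $i$ with $x_i \ne 1$. Then
\[
|x^N| = \prod_i |x_i^T| \quad \mbox{and} \quad \mu^{\sigma(x)} \leqs |x^N| \leqs |T|^{\sigma(x)}.
\]

Let $y \in N\theta$ be random and put $H = \la x,y \ra$. We write $Q(x) = Q_1(x)+Q_2(x)$, where
\[
Q_1(x) = \mathbb{P}(\pi(H \cap K) \ne A), \qquad Q_2(x) = \mathbb{P}(\pi(H \cap K) = A \mbox{ and } H \ne G).
\]
This is the usual division into overgroups of product type and of diagonal type, as in \cite{BGH}. For $w \in A$, let $f(w)$ be the proportion of $z \in T\varphi$ with $A \ne \la w,z \ra$. The substitution $(w,z) \mapsto (wz,z)$ shows that $f$ has the same mean value $\eta$ on every coset of $T$ in $A$. Let $\nu$ be the number of subgroups of $A$.

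\begin{lem}\label{l:Q1}
Let $1 \ne x \in G$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $x \notin K$, then $Q_1(x) \leqs \min\{\eta,\, \nu 2^{-k/2}\}$.
\item[{\rm (ii)}] If $x \in K$, then $Q_1(x) \leqs f(x_i)$ for all $i$, and $Q_1(x) \leqs \nu(1-|T|^{-1})^{\sigma(x)-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $y = v\theta$ with $v \in N$. Then $y^i = v_i\theta^i$, where $v_i = v(\theta v\theta^{-1}) \cdots (\theta^{i-1}v\theta^{1-i})$. Set $u_i = \pi(v_i)$, so $u_0=1$. The elements $\pi(\theta^jv\theta^{-j})$ with $0 \leqs j<k$ are the coordinates of $v$, so $u_1, \ldots, u_k$ are independent random elements of $T$. Now $\pi(H \cap K)$ contains
\[
z = \pi(y^k) = u_k\varphi \quad \mbox{and} \quad w_i = \pi(y^ixy^{-i'}) = u_ix_iu_{i'}^{-1} \quad (0 \leqs i<k).
\]
Here $z$ is a random element of $T\varphi$ that is independent of $(w_0, \ldots, w_{k-1})$. Since $A = \la T,z \ra$, if $\pi(H \cap K) \ne A$ then all the $w_i$ lie in a common subgroup $J<A$ that does not contain $T$.

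Suppose $x \notin K$. Then $w_0$ is a random element of $Tx_0$, so $Q_1(x) \leqs \eta$. Form a set $I$ by omitting one index from each cycle of the permutation $i \mapsto i'$, so $|I| \geqs k/2$. The pairs $\{i,i'\}$ with $i \in I$ are the edges of a forest, so the $w_i$ with $i \in I$ are independent and each is a random element of its coset of $T$. Each lies in a given $J$ with probability at most $1/2$, and (i) follows.

Suppose $x \in K$. Then $w_i$ is $T$-conjugate to $x_i$, so $Q_1(x) \leqs f(x_i)$. Moreover, the $w_i$ with $i \geqs 1$ are independent random elements of the classes $x_i^T$. If $x_i \ne 1$, then $\la x_i^T \ra$ contains $[x_i,T]=T$, so $x_i^T \not\subseteq J$. For such an $i \geqs 1$ we have $\mathbb{P}(w_i \in J) \leqs 1-|T|^{-1}$, and (ii) follows.
\end{proof}

\begin{lem}\label{l:roots}
For any $w \in {\rm Aut}(T)$, each coset of $T$ in ${\rm Aut}(T)$ contains at most $\mu^{-1/4}|T|$ square roots of $w$.
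\end{lem}

\begin{proof}
Let $S$ be the set of square roots in the coset. If $g,h \in S$, then $t = gh^{-1} = g^{-1}h$ lies in $T$ and $t^g = t^{-1}$. The pair $(t,g)$ determines $(g,h)$, and at most $|C_T(t)|$ elements of the coset invert $t$. Thus
\[
|S|^2 \leqs \sum_{t \in T}|C_T(t)| \leqs |T|+\frac{|T|^2}{\mu} \leqs \frac{2|T|^2}{\mu} \leqs \mu^{-1/2}|T|^2. \qedhere
\]
\end{proof}

\begin{lem}\label{l:Q2}
There is an absolute constant $c_1$ such that the following hold for $1 \ne x \in G$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $x \notin K$, then $Q_2(x) \leqs c_1\mu^{-k/9}$.
\item[{\rm (ii)}] If $x \in K$, then $Q_2(x) \leqs c_1|x^N|^{-1/3}$.
\end{itemize}
\end{lem}

\begin{proof}
For a prime $p$ dividing $k$, let us call the cosets of the subgroup of order $p$ in $\mathbb{Z}/k\mathbb{Z}$ \emph{strips}. A subgroup of $N$ is \emph{$p$-diagonal} if it is a direct product, over the strips $I$, of full diagonal subgroups of the groups $\prod_{i \in I}T_i$. Such a subgroup has order $|T|^{k/p}$ and is self-normalising in $N$.

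Suppose $\pi(H \cap K) = A$ and $H \ne G$. Then $\pi(H \cap N)$ is normal in $A$ with cyclic quotient, so it equals $T$. Conjugating by $y$, we see that $H \cap N$ projects onto every $T_i$. Also $H \cap N \ne N$, because $HN = G$. By Scott's lemma \cite[p.328]{Scott}, $H \cap N$ is a direct product of full diagonal subgroups, whose supports partition $\mathbb{Z}/k\mathbb{Z}$. This partition is $y$-invariant, so it consists of the cosets of a nontrivial subgroup. Let $p$ be a prime dividing the order of this subgroup. Then the product of the projections of $H \cap N$ to the strips is a $p$-diagonal subgroup normalised by $H$.

Let $\mathcal{E}_p$ be the set of $p$-diagonal subgroups that are normalised by some element of $N\theta$. Each $E \in \mathcal{E}_p$ defines isomorphisms $\gamma_i : T_i \to T_{i+k/p}$, and the class $E^N$ is determined by the $\gamma_i$ modulo inner automorphisms. An element of $N\theta$ normalising $E$ conjugates $\gamma_i$ to $\gamma_{i+1}$, so $E^N$ is determined by $\gamma_0$ modulo inner automorphisms. Hence $\mathcal{E}_p$ is a union of at most $|{\rm Out}(T)|$ classes $E^N$, each of which is $G$-invariant. The probability that $y$ normalises a given $E \in \mathcal{E}_p$ is $|E|/|N| = 1/|E^N|$. Summing over the subgroups $E$ normalised by $x$, we get
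\begin{equation}\label{e:Q2}
Q_2(x) \leqs |{\rm Out}(T)| \sum_{p \mid k} \max_{E \in \mathcal{E}_p} {\rm fpr}(x,E^N),
\end{equation}
where an empty maximum is read as $0$. Fix $p$ and $E \in \mathcal{E}_p$.

\medskip
\noindent \emph{Case 1. $x \notin K$.}

Let $j$ be the number of cycles of $x$ on the factors of $N$. Then $j$ is a proper divisor of $k$ and $|x^N| \geqs |T|^{k-j}$. The set $x^N \cap N_G(E)$ lies in a single coset of $N_N(E) = E$, so
\[
{\rm fpr}(x,E^N) = \frac{|x^N \cap N_G(E)|}{|x^N|} \leqs |T|^{k/p+j-k}.
\]
This is at most $|T|^{-k/6}$ unless $p=2$ and $j=k/2$. In that case $x$ interchanges the two factors in each strip, inducing isomorphisms $\tau_1 : T_i \to T_{i+k/2}$ and $\tau_2 : T_{i+k/2} \to T_i$. It normalises the graph of an isomorphism $\gamma : T_i \to T_{i+k/2}$ if and only if $(\gamma\tau_2)^2 = \tau_1\tau_2$, where maps are composed from left to right. For a random conjugate of $E$, the automorphism $\gamma\tau_2$ is a random element of a coset of ${\rm Inn}(T_i)$, independently for each of the $k/2$ strips. So Lemma \ref{l:roots} applies, and in all cases ${\rm fpr}(x,E^N) \leqs \mu^{-k/8}$. By \eqref{e:out} and \eqref{e:Q2}, we have $Q_2(x) \leqs 3\mu^{-k/8}\log_2(\mu^k)$, which implies (i).

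\medskip
\noindent \emph{Case 2. $x \in K$.}

Fix an index $i$ in a strip $I$. A full diagonal subgroup supported on $I$ is given by isomorphisms $T_i \to T_j$ for $j \in I \setminus \{i\}$. It is normalised by $x$ if and only if these carry the action of $x$ on $T_i$ to its action on each $T_j$. This requires $|x_j^T|$ to be constant for $j \in I$, and for a random conjugate of $E$ it happens with probability at most $|x_i^T|^{-(p-1)}$. Hence
\[
{\rm fpr}(x,E^N) \leqs |x^N|^{-(p-1)/p} \leqs |x^N|^{-1/2},
\]
and ${\rm fpr}(x,E^N) = 0$ unless $p$ divides $\sigma(x)$. By \eqref{e:out} and \eqref{e:Q2}, we get
\[
Q_2(x) \leqs 3\sigma(x)(\log_2\mu)|x^N|^{-1/2} \leqs 3|x^N|^{-1/2}\log_2|x^N|,
\]
which implies (ii).
\end{proof}

\subsection{Counting poor elements}

We need the following information on the almost simple group $A$. Part (iii) was used for symmetric groups in \cite{BGLMN}, and the elements in the proof of (iv) are modelled on those in \cite[Proposition 5.9]{BF}.

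\begin{lem}\label{l:as}
There are absolute constants $c_2,c_3>0$ such that the following hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] We have $\eta \to 0$ as $|T| \to \infty$.
\item[{\rm (ii)}] If $T$ is a sufficiently large group of Lie type, then $f(w) \leqs 1-c_2$ for all $1 \ne w \in A$.
\item[{\rm (iii)}] If $T = A_r$ with $r$ sufficiently large, and $w \in A$ has fewer than $c_3r$ fixed points, then $f(w) \leqs 1/20$.
\item[{\rm (iv)}] If $T = A_r$ with $r \geqs 8$, then $f(w) \leqs 1-r^{-6}$ for all $1 \ne w \in A$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite{LSh}, the probability that two random elements of $A$ generate a subgroup containing $T$ tends to $1$ as $|T| \to \infty$. A random pair generates the cyclic group $A/T$ with probability at least $6/\pi^2$. By Gasch\"utz's lemma \cite{Gas}, every generating pair of cosets contains the same number of generating pairs for $A$, namely $(1-\eta)|T|^2$. This gives (i).

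By \cite[Theorem 1.1]{FGG}, if $T$ is a sufficiently large simple group of Lie type and $w,\varphi \in {\rm Aut}(T)$ with $w \ne 1$, then $w$ and a random element of $T\varphi$ generate $\la T,w,\varphi \ra$ with probability at least an absolute positive constant. This is (ii).

By \cite[Theorem 1]{BH}, if $w \in S_r$ has $o(r)$ fixed points, then $w$ and a random element of $S_r$ generate a group containing $A_r$ with probability $1-o(1)$. Restricting the random element to one coset of $A_r$ at most doubles the probability of failure. If (iii) were false for every $c_3>0$, then we could choose a sequence of elements $w$ contradicting this.

It remains to prove (iv). Suppose first that $w = (\alpha_1,\alpha_2)$ is a transposition and $r$ is even. The $(r-2)!$ cycles of length $r$ that send $\alpha_1$ to $\alpha_2$ lie in $T\varphi$, and each generates $S_r$ with $w$. So (iv) holds here.

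Otherwise, fix a prime $p$ with $r/2<p \leqs r-3$. The $S_r$-classes with cycle-types $(p,r-p)$ and $(p,r-p-1,1)$ have opposite parities, so one of them, say $C$, lies in $T\varphi$. Note that $|C| \geqs r^{-2}|T|$, and that $C$ is the first class if $w$ is a transposition. Each $z \in C$ has a power that is a $p$-cycle. So if $\la w,z \ra$ is transitive, then it is primitive, and it equals $A$ by Jordan's theorem.

If $C$ is the first class, then choose one $2$-set of the form $\{\alpha,\alpha^w\}$. If it is the second, then choose two distinct such sets. The points involved, of which there are at most four, can be assigned to the cycles so that each short cycle is linked to the $p$-cycle by one of the chosen sets. A random $z \in C$ realises this assignment with probability at least $r^{-4}$, and then $\la w,z \ra$ is transitive. This proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:poor}]
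Suppose there is a sequence of counterexamples with $|N| \to \infty$. Passing to a subsequence, we may assume that one of the three cases below holds throughout. All limits are taken along this sequence, and we freely discard finitely many terms.

In each case $\mu^k \to \infty$. By Lemmas \ref{l:Q1}(i), \ref{l:Q2}(i) and \ref{l:as}(i), we have $Q(x) \to 0$ uniformly for $x \notin K$. So all the poor elements lie in $K$. Recall that $d(x) \geqs \frac{9}{10}|N|$ if $x$ is not poor.

\medskip
\noindent \emph{Case 1. $T$ is fixed and $k \to \infty$.}

For $1 \ne x \in K$, Lemmas \ref{l:Q1}(ii) and \ref{l:Q2}(ii) give
\[
Q(x) \leqs \nu(1-|T|^{-1})^{\sigma(x)-1} + c_1\mu^{-\sigma(x)/3}.
\]
So there is an integer $t$, depending only on $T$, such that $\sigma(x) \leqs t$ for every poor element $x$. Hence $\ell(G) \leqs (k|A|)^t$. On the other hand, \eqref{e:free} gives $d(x) \geqs |T|^{k-t}$ for every poor $x \ne 1$. For large $k$, this is a contradiction.

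\medskip
\noindent \emph{Case 2. $T$ is of Lie type and $|T| \to \infty$.}

Here $Q_2(x) \leqs c_1\mu^{-1/3} \to 0$ uniformly for $1 \ne x \in K$. By Lemma \ref{l:Q1}(ii), and since $f(1)=1$, it follows that
\begin{equation}\label{e:poor}
f(x_0) > 1/20 \quad \mbox{for every poor element $x$.}
\end{equation}
As $x$ runs over a coset of $N$ in $K$, the element $x_0 = \pi(x)$ is uniformly distributed on a coset of $T$. So Markov's inequality gives $\ell(G) \leqs 20\eta|N| = o(|N|)$. Every $1 \ne x \in K$ has some $x_i \ne 1$, so Lemmas \ref{l:Q1}(ii) and \ref{l:as}(ii) give $d(x) \geqs (c_2-o(1))|N|$. Again we have a contradiction.

\medskip
\noindent \emph{Case 3. $T = A_r$ and $r \to \infty$.}

As in Case 2, \eqref{e:poor} holds. The proportion of elements of $S_r$ with at least $j$ fixed points is at most $1/j!$, so Lemma \ref{l:as}(iii) gives
\[
\ell(G) \leqs \frac{2|N|}{\lceil c_3r \rceil !} = o(r^{-20}|N|).
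\]
Let $1 \ne x \in K$. If $|x^N| \leqs r^{20}$, then $d(x) \geqs r^{-20}|N|$ by \eqref{e:free}. Otherwise, Lemmas \ref{l:Q1}(ii), \ref{l:Q2}(ii) and \ref{l:as}(iv) give
\[
d(x) \geqs (r^{-6}-c_1r^{-20/3})|N| \geqs r^{-20}|N|.
\]
This final contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
A Hamiltonian graph has no isolated vertices, so the condition on quotients is necessary, as noted in Section \ref{s:intro}. Conversely, suppose every proper quotient of $G$ is cyclic. If $G$ is soluble and $|G| \geqs 4$, then $\Gamma(G)$ is Hamiltonian by \cite[Proposition 1.1]{BGLMN}. If $G$ is insoluble, then $G \leqs {\rm Aut}(N)$, so $|N| \to \infty$ as $|G| \to \infty$. Now apply Propositions \ref{p:layers} and \ref{p:poor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:C}]
By a theorem of Bondy \cite{Bondy}, a Hamiltonian graph with $v$ vertices and more than $v^2/4$ edges has cycles of all lengths from $3$ to $v$. Since $\Gamma(G)$ has $(1-\e(G))|G|^2/2$ edges, Theorems \ref{t:A} and \ref{t:B} reduce us to showing that $\e(G) \leqs 1/2$. For simple groups, this is Theorem \ref{t:known}(ii). In the other case, Proposition \ref{p:poor} gives $\ell(G) \leqs |N|/100$, so the proportion of generating pairs in $N \times N\theta$ is at least $\frac{99}{100}\cdot\frac{9}{10}$. By Gasch\"utz's lemma, the same holds for every pair of cosets that generates $G/N$. Hence $1-\e(G) \geqs 0.891 \cdot 6/\pi^2>1/2$.
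\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BH} L. Babai and T.P. Hayes, \emph{The probability of generating the symmetric group when one of the generators is random}, Publ. Math. Debrecen \textbf{69} (2006), 271--280.

\bibitem{Bondy} J.A. Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B \textbf{11} (1971), 80--84.

\bibitem{Br1} T. Breuer, \emph{GAP computations concerning probabilistic generation of finite simple groups}, arXiv:0710.3267.

\bibitem{Br2} T. Breuer, \emph{GAP computations concerning Hamiltonian cycles in the generating graphs of finite groups}, arXiv:0911.5589.

\bibitem{BGK} T. Breuer, R.M. Guralnick and W.M. Kantor, \emph{Probabilistic generation of finite simple groups, II}, J. Algebra \textbf{320} (2008), 443--494.

\bibitem{BGLMN} T. Breuer, R.M. Guralnick, A. Lucchini, A. Mar\'oti and G.P. Nagy, \emph{Hamiltonian cycles in the generating graphs of finite groups}, Bull. Lond. Math. Soc. \textbf{42} (2010), 621--633.

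\bibitem{Bur} T.C. Burness, \emph{Fixed point ratios in actions of finite classical groups, I}, J. Algebra \textbf{309} (2007), 69--79.

\bibitem{Bsur} T.C. Burness, \emph{Simple groups, generation and probabilistic methods}, in Groups St Andrews 2017 in Birmingham, Cambridge Univ. Press, 2019; arXiv:1710.10434.

\bibitem{BF} T.C. Burness and M. Fusari, \emph{On derangements in simple permutation groups}, Forum Math. Sigma \textbf{13} (2025); arXiv, 2024.

\bibitem{BGH} T.C. Burness, R.M. Guralnick and S. Harper, \emph{The spread of a finite group}, Ann. of Math. \textbf{193} (2021), 619--687.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{Erdem} F. Erdem, \emph{On the generating graphs of symmetric groups}, J. Group Theory \textbf{21} (2018), 629--649.

\bibitem{FGG} J. Fulman, D. Garzoni and R.M. Guralnick, \emph{Probabilistic generation of finite almost simple groups}, arXiv:2403.17291.

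\bibitem{Gas} W. Gasch\"utz, \emph{Zu einem von B.H. und H. Neumann gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{Ger} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{Gowers} W.T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{GK} R.M. Guralnick and W.M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra \textbf{234} (2000), 743--792.

\bibitem{GMP} R.M. Guralnick, A. Mar\'oti and L. Pyber, \emph{Normalizers of primitive permutation groups}, Adv. Math. \textbf{310} (2017), 1017--1063.

\bibitem{Ham} Y.O. Hamidoune, \emph{An isoperimetric method in additive theory}, J. Algebra \textbf{179} (1996), 622--630.

\bibitem{KS} M. Krivelevich and B. Sudakov, \emph{Sparse pseudo-random graphs are Hamiltonian}, J. Graph Theory \textbf{42} (2003), 17--33.

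\bibitem{LaS} V. Landazuri and G.M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point ratios in actions of finite exceptional groups of Lie type}, Pacific J. Math. \textbf{205} (2002), 393--464.

\bibitem{LSax} M.W. Liebeck and J. Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. \textbf{63} (1991), 266--314.

\bibitem{LSh} M.W. Liebeck and A. Shalev, \emph{The probability of generating a finite simple group}, Geom. Dedicata \textbf{56} (1995), 103--113.

\bibitem{MQR} N.E. Menezes, M. Quick and C.M. Roney-Dougal, \emph{The probability of generating a finite simple group}, Israel J. Math. \textbf{198} (2013), 371--392.

\bibitem{Posa} L. P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

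\bibitem{Ras} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem{Scott} L.L. Scott, \emph{Representations in characteristic $p$}, Proc. Sympos. Pure Math. \textbf{37} (1980), 319--331.

\bibitem{TZ} P.H. Tiep and A.E. Zalesskii, \emph{Minimal characters of the finite classical groups}, Comm. Algebra \textbf{24} (1996), 2093--2167.

\bibitem{Wall} G.E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
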